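# How many degrees of a random permutation graph are independent?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya and Mukherjee proved that a fixed number of degrees in a uniform random permutation graph, divided by $n$, converge to independent uniform variables. We prove this independence for the exact integer degrees, in total variation, and for a growing number $k$ of vertices away from the middle. The thresholds are sharp: $k=o(n^{1/2})$ for arbitrary vertices, $k=o(n^{2/3})$ for every second vertex of an interval, and $k=o(n^{3/4})$ for the best choice of vertices. For sets with no two consecutive vertices we give a necessary and sufficient condition.

## 1. Introduction

Let $\pi$ be a uniform permutation of $[n]$. Its permutation graph joins $i$ and $j$ when $(i-j)(\pi(i)-\pi(j))<0$. Write $d(i)$ for the degree of $i$.

### Previous results

The headline theorem of Bhattacharya and Mukherjee [1] states that, for fixed $r_1<\dots<r_s$, the variables $d(\lceil nr_a\rceil)/n$ converge jointly in distribution to independent variables, uniform between $r_a$ and $1-r_a$. They deduce it from a general theorem that transfers weak convergence from the values of $\pi$ to the degrees.

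Gürerk, Işlak and Yıldız [2] computed the mean and variance of each degree and studied the number of vertices of a given degree. Corsini [3] extended the minimum-degree theorem of [1] to permuton samples. Bufetov and Chen [4] proved local limit theorems, at finitely many points, for the related height function of Mallows permutations. To my knowledge, [1] remains the strongest result on the joint independence of degrees.

A transfer from the values of $\pi$ meets the birthday barrier. Any $k$ values of $\pi$ are at total variation distance $1-(n)_k/n^k$ from independent ones, where $(n)_k$ is the falling factorial. This tends to zero only if $k=o(\sqrt n)$. We show that degrees can stay independent far beyond this barrier, and we determine how far.

### New results

Fix $\varepsilon\in(0,1/2)$ and let $V=\{i\in[n]:|n+1-2i|\ge\varepsilon n\}$. Some such restriction is needed, since the middle degree is asymptotically a Gaussian mixture [1]. Throughout, $n$ is large and $c,C>0$ depend only on $\varepsilon$.

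Let $\mathsf u_i$ be the uniform law on the integers between $i-1$ and $n-i$, inclusive. Put $\rho(i,j)=\min(|i-j|,n-|i-j|)$. For $I\subset[n]$ define
$$
\Delta(I)=d_{\rm TV}\Big(\mathrm{Law}\big((d(i))_{i\in I}\big),\ \bigotimes_{i\in I}\mathsf u_i\Big),
\qquad
\mathcal E(I)=\frac1n\sum_{\substack{i,j\in I\\ i<j}}\frac1{\sqrt{\rho(i,j)}} .
$$

**Theorem 1.** Let $I\subset V$.

(a) If $I$ contains no two consecutive integers, then $\Delta(I)\le C\sqrt{\mathcal E(I)}+Cn^{-1/200}$.

(b) Uniformly over all $I\subset V$, we have $\Delta(I)\ge c\min\{1,\sqrt{\mathcal E(I)}\}-o(1)$.

In particular, for sets with no two consecutive integers, $\Delta(I)\to0$ if and only if $\mathcal E(I)\to0$.

**Theorem 2.** Every $I\subset V$ satisfies $\Delta(I)\le C|I|^2/n$. Conversely, $\Delta([k])\ge c\min\{1,k^2/n\}$ for $k\ge2$.

**Corollary 3.** Let $k=k(n)$.

1. $\Delta(I)\to0$ for every sequence of $k$-subsets of $V$ if and only if $k=o(n^{1/2})$.
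2. For $I=\{2,4,\dots,2k\}\subset V$, we have $\Delta(I)\to0$ if and only if $k=o(n^{2/3})$.
3. $\Delta(I)\to0$ for some sequence of $k$-subsets of $V$ if and only if $k=o(n^{3/4})$. Evenly spaced vertices of $[1,n/4]$ attain this.

Indeed, every $k$-set has $\mathcal E\ge\binom k2n^{-3/2}$, while a progression with $k\ge2$ terms and step $g$ in $[1,n/2]$ has $\mathcal E\asymp k^{3/2}/(n\sqrt g)$. The set $[k]$ shows that the hypothesis of Theorem 1(a) cannot be dropped.

For fixed $k$, Theorem 2 gives the theorem of [1] without rescaling and with error $O(1/n)$. (A coordinate with $r_a=1/2$ has a constant rescaled limit, so it does not affect joint convergence.) We treat only uniform permutations.

### Method and tools

A martingale identity writes the error as a sum over pairs of vertices. Erasing a small random fraction of the coordinates makes these terms nearly orthogonal. We bound each term by cutting the permutation into shorter pieces and using induction on scales. An entropy argument then removes the erasures.

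We use Hoeffding's orthogonal decomposition [5], Lubell's random-chain argument [6], submodularity of entropy, Pinsker's inequality, and Chernoff–Hoeffding bounds, which also hold for sampling without replacement [7]. We use Freedman's inequality [8] in this form: a martingale started at $0$, with increments bounded by $b$ and predictable quadratic variation at most $v$, exceeds $\sqrt{Lv}+Lb$ in absolute value with probability at most $2e^{-cL}$.

Put $L=\lceil\log^3n\rceil$. An event is *overwhelming* if it fails with probability $O(e^{-cL})$. An intersection of polynomially many such events is overwhelming.

## 2. Degrees as stopped walks

A *system* consists of a set $\Lambda\subset[n]$ of *markers* and numbers $\sigma_{lz}$, for $l\in\Lambda$ and $z\in[n]$, with $\sigma_{ll}=0$ and $\sigma_{lz}=\pm1$ otherwise. Put $X_l(S)=\sum_{z\in S}\sigma_{lz}$. We require that, for some signs $\chi_l$,
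$$
\sigma_{lz}=\chi_l\,\mathrm{sgn}(z-l)\quad\text{when }|z-l|\ge2,\qquad X_l([n])\ge\varepsilon n. \tag{1}
$$

A *word* on $B\subset[n]$ is an ordering of $B$. A *factor* is a set of consecutive letters of the word. For a marker $l\in B$, put
$$D_l=X_l(\{\text{letters before }l\}).$$
For a uniform word on $B$, let $P^B$ be the law of $(D_l)_{l\in B\cap\Lambda}$, and let $Q_l^B$ be its marginals.

The *standard system* on $I\subset V$ has $\Lambda=I$, $\chi_l=\mathrm{sgn}(n+1-2l)$, and $\sigma_{lz}=\chi_l\,\mathrm{sgn}(z-l)$ for all $z$. For the word $\pi^{-1}(1)\cdots\pi^{-1}(n)$,
$$d(l)=l-1+\chi_lD_l,\qquad X_l([n])=|n+1-2l|.$$
Thus $\mathsf u_l$ corresponds to $D_l$ being uniform on $\{0,\dots,X_l([n])\}$.

For $l,z\in R$, let $\delta_l^{R,z}$ be the law of $D_l$ for a uniform word on $R$ with first letter $z$, minus $Q_l^R$.

**Lemma 4.** Let $l\in R$ be a marker and $m=X_l(R)$. Every atom of $Q_l^R$ is at most $1/(|m|+1)$.

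Suppose that $m\ge\varepsilon|R|/4$. Then $Q_l^R(x)=g(\mathrm{dist}(x,[0,m]))$, and the law given a first letter $z\ne l$ is $g_z(\mathrm{dist}(x,[\sigma_{lz},m]))$, where
$$
g(a)\le\frac{Ce^{-ca}}{|R|},\qquad |g_z(a)-g(a)|\le\frac{Ce^{-ca}}{|R|^2},\qquad g(0)=\frac1m+O(|R|^{-2}). \tag{2}
$$
Consequently,
$$
|\delta_l^{R,z}(x)|\le C\Big(e^{-c|x|}+\frac{\mathbf 1\{|x|\le|R|\}}{|R|}\Big)\cdot
\begin{cases}1/|R|,&z\ne l,\\ 1,&z=l.\end{cases} \tag{3}
$$

*Proof.* By symmetry assume $m\ge0$. The variable $D_l$ is the position, at a uniform time, of a uniform path with $u$ up-steps and $v$ down-steps. Here $u-v=m$ and $u+v+1=|R|$.

We use the classical generating functions for paths, with $w$ marking length. Paths from $0$ to $x$ have generating function $G\zeta^{|x|}$, where $\zeta=w(1+\zeta^2)$ and $G=\zeta/(w(1-\zeta^2))$. Put $a=\mathrm{dist}(x,[0,m])$. Paths to $m$ with a distinguished visit to $x$ have generating function
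$$G^2\zeta^{m+2a}=w^{-1}\sum_{r\ge a}G\zeta^{m+2r+1}.$$
The coefficient of $w^{u+v}$ is $\sum_{r\ge a}\binom{u+v+1}{v-r}$. Dividing by $(u+v+1)\binom{u+v}v$ gives
$$
g(a)=\frac1{u+1}\sum_{r\ge a}\ \prod_{h=1}^r\frac{(v+1-h)_+}{u+1+h}.
$$
The maximum of $Q_l^R$ is attained at all $m+1$ integers of $[0,m]$. This proves the atom bound.

The function $g_z$ is obtained by decreasing $u$ or $v$ by one. If $m\ge\varepsilon|R|/4$, all factors in the products are at most $1-c$, and each changes by $O(1/|R|)$. This gives the first two bounds in (2). The third follows because the total mass is one. Finally, (3) follows from (2) and $|D_l|\le|R|$. ∎

For a uniform word on $B$, let $Q_{l,t}$ be the conditional law of $D_l$ given the first $t$ letters. Put $\delta_{l,t}=Q_{l,t+1}-Q_{l,t}$. Suppose these letters form $S$, that $R=B\setminus S$, and that the next letter is $z$. Then $\delta_{l,t}=0$ for $l\in S$. For $l\in R$, it is $\delta_l^{R,z}$ shifted by $X_l(S)$.

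**Lemma 5.** We have $P^B-\bigotimes_lQ_l^B=\sum_{i<j}\nu_{ij}$, where all indices run over $B\cap\Lambda$ and
$$
\nu_{ij}=\sum_{t=0}^{|B|-1}\mathbb E\Big[\delta_{i,t}\otimes\delta_{j,t}\otimes\bigotimes_{l<i}Q_{l,t+1}\otimes\bigotimes_{l>i,\ l\ne j}Q_{l,t}\Big]. \tag{4}
$$
Summing $\nu_{ij}$ over coordinate $i$, or over coordinate $j$, gives zero.

*Proof.* The left side equals $\sum_t\mathbb E[\bigotimes_lQ_{l,t+1}-\bigotimes_lQ_{l,t}]$. The difference inside the expectation is
$$\sum_j\ \bigotimes_{l<j}Q_{l,t+1}\otimes\delta_{j,t}\otimes\bigotimes_{l>j}Q_{l,t}.$$
From the $j$th term subtract $\delta_{j,t}\otimes\bigotimes_{l\ne j}Q_{l,t}$, which has expectation zero by the martingale property. Telescoping over $i<j$ gives (4). The last assertion holds because each $\delta_{l,t}$ has mass zero. ∎

### Proof of Theorem 2

Use the standard system with $B=[n]$, and put $r=n-t$. The probability that $i,j\in R$ is at most $(r/n)^2$. Given this event, both $X_i(R)$ and $X_j(R)$ are at least $\varepsilon r/4$, except with probability $Ce^{-cr}$. Averaging (3) over the next letter gives
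$$
\mathbb E\big[\|\delta_{i,t}\|_1\|\delta_{j,t}\|_1\big]\le C(r/n)^2(r^{-2}+e^{-cr})\le Cn^{-2}. \tag{5}
$$
Hence $\|\nu_{ij}\|_1\le C/n$. By (2), each marginal is within $C/n$ of the required uniform law. This proves the upper bound.

For the lower bound, $\Delta$ is increasing in $I$, so we may assume $2\le k\le\sqrt n/2$. The degrees $d(1),\dots,d(k)$ are functions of $\pi(1),\dots,\pi(k)$. Their joint probabilities are therefore integer multiples of $1/(n)_k$. Each atom of $\bigotimes_{i\le k}\mathsf u_i$ equals $q/(n)_k$, where
$$
q=\prod_{i\le k}\frac{n+1-i}{n+2-2i}\in\Big[1+\tbinom k2/n,\ \tfrac32\Big].
$$
Thus $\Delta([k])\ge(q-1)/(2q)\ge\binom k2/(3n)$. ∎

## 3. The main estimate and Theorem 1(a)

Let $\Omega_l^B=\mathbb Z\cap[-L,\,X_l(B)_++L]$ and $M_l^B=|\Omega_l^B|$. Let $U^B$ be uniform on $\prod_{l\in B\cap\Lambda}\Omega_l^B$. We omit the superscript when $B=[n]$.

The operator $T_\theta$ keeps each coordinate independently with probability $\theta$, and otherwise replaces it by a symbol $*$. Put $P_\theta^B=T_\theta P^B$ and $U_\theta^B=T_\theta U^B$. For a signed measure $\mu$ and a probability measure $U$, write
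$$\|\mu\|_U^2=\sum_y\mu(y)^2/U(y).$$
This is infinite unless $\mu$ is carried by the support of $U$.

**Proposition 6.** There is $\eta_*>0$, depending only on $\varepsilon$, with the following property. If a system satisfies
$$\eta_0:=\mathcal E(\Lambda)+n^{-1/100}\le\eta_*,$$
then there is a measure $0\le\mu\le P_{1/2}$ of mass at least $1-n^{-10}$ with $\|\mu\|^2_{U_{1/2}}\le1+C\eta_0$.

We take $\eta_*\le1/16$. The hypothesis then implies $|\Lambda|\le2n^{3/4}$.

### Proof of Theorem 1(a)

We may assume that $\mathcal E(I)$ is small. Give each $i\in I$ a twin $i'=i+\chi_i$. The twins are distinct and lie outside $I$. Extend the standard system to $\Lambda=I\cup\{i':i\in I\}$ by setting
$$\sigma_{i'z}=\sigma_{iz}\quad(z\ne i,i'),\qquad\sigma_{i'i}=\sigma_{ii'}.$$
This system satisfies (1), and $\mathcal E(\Lambda)\le C\mathcal E(I)+|I|/n$. The array $\sigma$ is invariant under each transposition $i\leftrightarrow i'$. Hence so are $P$ and $U$.

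Let $\bar P$ be the law obtained by moving each $D_l$ to the nearest point of $\Omega_l$. For $J\subset\Lambda$, put $\Phi(J)=\mathrm{KL}(\bar P_J\|U_J)$, where the subscript $J$ denotes a marginal. If $J$ avoids $i,i'$, submodularity of entropy and the symmetry give
$$
\Phi(J)+\Phi(J\cup\{i,i'\})\ge\Phi(J\cup\{i\})+\Phi(J\cup\{i'\})=2\Phi(J\cup\{i\}).
$$
Apply this to one twin pair at a time. For a uniformly random $J\subset\Lambda$, we obtain
$$\Phi(I)\le\mathbb E\,\Phi(J)=\mathrm{KL}(T_{1/2}\bar P\,\|\,U_{1/2}).$$

The measure $\mu$ of Proposition 6 satisfies $\mu\le T_{1/2}\bar P$. Write its mass as $1-\xi$. Convexity and Jensen's inequality bound the last divergence by
$$
\log\big\|\mu/(1-\xi)\big\|^2_{U_{1/2}}+\xi|\Lambda|\log(4n)\le C\eta_0 .
$$
Pinsker's inequality gives $d_{\rm TV}(\bar P_I,U_I)\le C\sqrt{\eta_0}$. By Lemma 4, undoing the move into $\Omega_l$ and the enlargement of the intervals costs at most $C|I|L/n=O(Ln^{-1/4})$. ∎

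## 4. Proof of Proposition 6

### 4.1. Erasure gives near-orthogonality

**Lemma 7.** Let $0<\theta<\theta'<1$ and $r=\theta/\theta'$. Suppose each signed measure $\gamma_{ij}$ sums to zero over coordinate $i$ and over coordinate $j$. Then
$$
\Big\|T_r\sum_{i<j}\gamma_{ij}\Big\|^2_{U_\theta^B}\le(1-r)^{-2}\sum_{i<j}\|\gamma_{ij}\|^2_{U_{\theta'}^B}.
$$

*Proof.* In one coordinate, $T_r$ maps $U_{\theta'}$ to $U_\theta$ and multiplies measures of mass zero by $r$. Also $U_\theta\ge rU_{\theta'}$ pointwise in one coordinate. Thus $T_r$ maps the Hoeffding component indexed by a set $F$ to the component with the same index, and multiplies its squared norm by at most $r^{|F|}$.

The $F$-component of $\gamma_{ij}$ vanishes unless $i,j\in F$. Apply Cauchy–Schwarz within each component, and use $\binom m2r^m\le(1-r)^{-2}$. ∎

### 4.2. The induction

Put $N_0=n$, and for $s\ge0$ define
$$
p_s=\lceil\eta_s^{-1/2}\rceil,\qquad N_{s+1}=\frac{2N_s}{p_s},\qquad
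\eta_{s+1}=\max(\eta_s^{9/8},n^{-1/100}),\qquad \theta_s=\tfrac34-2^{-s-2}.
$$
Then $p_s\le2n^{1/200}$ and, by induction, $\sqrt{N_s/n}\,\mathcal E(\Lambda)\le\eta_s$. The first index $s_*$ with $N_{s_*}\le n^{1/5}$ is $O(\log\log n)$.

We prove the following by downward induction on $s\le s_*$, for a large constant $C_0$.

**H($s$).** Let $n^{1/10}\le N\le N_s$. For every $N$-subset $B\subset[n]$ there is a measure $0\le\mu_s^B\le P^B_{\theta_s}$ with
$$\|\mu_s^B\|^2_{U^B_{\theta_s}}\le1+C_0^{s+1}\eta_s,$$
such that the average over $B$ of the missing mass $1-\|\mu_s^B\|_1$ is at most $n^{-10(s+1)}$.

H($0$) implies the proposition. The constants $C$ below do not depend on $C_0$ or $\eta_*$. After choosing $C_0$, we take $\eta_*$ so small that
$$(1+C_0^{s+2}\eta_{s+1})^{p_s}\le2\qquad(s\le s_*). \tag{6}$$
This is possible because $\eta_s=\max(\eta_0^{(9/8)^s},n^{-1/100})$ and $s_*=O(\log\log n)$.

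Fix $s$ and $N$. Put
$$\theta'=\theta_{s+1},\qquad K=1000(s+1)=O(\log\log n),\qquad\lambda=N/n.$$
Let $p=p_s$ if $N>n^{1/5}$, and $p=1$ otherwise. We use H($s+1$) only when $N>n^{1/5}$, so the argument includes the base case.

Define $\psi_{ij}=(\lambda\rho(i,j))^{-1/2}$ if $\lambda\rho(i,j)\ge L$, and $\psi_{ij}=1$ otherwise. Call $B$ *regular* if $X_l(B)\ge\varepsilon N/4$ for all markers $l$, if $|B\cap\Lambda|\le4n^{-1/4}N+L$, and if
$$
\frac1N\sum_{i<j\text{ in }B\cap\Lambda}\psi_{ij}\le C\sqrt\lambda\,\mathcal E(\Lambda)+n^{-1/11}. \tag{7}
$$

Regularity is overwhelming for a uniform $N$-subset $B$. The first two conditions are Chernoff bounds. For (7), put $\varphi_i=\sum_{j\in\Lambda\setminus\{i\}}\rho(i,j)^{-1/2}\le C\sqrt{|\Lambda|}$. At most $2L/\lambda$ indices $j\neq i$ have $\lambda\rho(i,j)<L$. Chernoff bounds therefore give, overwhelmingly,
$$
\sum_{j\in B\cap\Lambda\setminus\{i\}}\psi_{ij}\le C\sqrt\lambda\,\varphi_i+CL\quad\text{for all }i\in\Lambda,
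$$
$$
\sum_{i\in B\cap\Lambda}\varphi_i\le4N\mathcal E(\Lambda)+CL\sqrt{|\Lambda|}.
$$
So the left side of (7) is at most $C\sqrt\lambda\,\mathcal E(\Lambda)+CL(\lambda|\Lambda|+L)/N$, which suffices.

### 4.3. Splitting the word

Fix markers $i<j$ and $\tau\in(0,1)$, and consider the following experiment.

Choose a uniform $N$-subset $B$ and order its letters by independent uniform times in $[0,1]$. Let $S$ be the set of letters with time at most $\tau$. Let $R=B\setminus S$, and let $z$ be the first letter of $R$, if there is one.

Divide $[0,\tau]$ into $b_*=\lceil p\tau\rceil$ equal intervals. Together with $(\tau,1]$, these give a partition $\Pi$ of $B$ into *segments* $B_1,\dots,B_{b_*},B_{b_*+1}=R$. Write $\tau_b$ for the length of the $b$th interval. The *cuts* are the sets $S_b=B_1\cup\dots\cup B_b$ for $1\le b\le b_*$. Put $S_0=\emptyset$.

Call a segment *short* if $N\le n^{1/5}$ or $\tau_bN<2n^{1/10}$, and *long* otherwise. If $b_*\ge2$, then $\tau_b\ge1/(2p)$ for $b\le b_*$, so these segments are long. Hence at most two segments are short. If $N>n^{1/5}$, short segments occur only when $\min(\tau,1-\tau)<2n^{-1/10}$.

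For each marker $l\in B\setminus\{i,j\}$, independently draw $y_l$ from its factor in (4), with $t=|S|$. For $l\in S$ this means $y_l=D_l$. Then erase each $y_l$ with probability $1-\theta'$. Let $J$ be the set of unerased coordinates.

Put $\delta_l=\theta'\delta_{l,|S|}$ for $l\in R$, and $\delta_l=0$ otherwise. Since $\int_0^1\mathbb P(\mathrm{Bin}(N,\tau)=t)\,d\tau=1/(N+1)$, for $i,j\in B$ we have
$$
T_{\theta'}\nu_{ij}=(N+1)\int_0^1\mathbb E[\delta_i\otimes\delta_j\otimes\mathbf 1_y\mid B]\,d\tau, \tag{8}
$$
where $\mathbf 1_y$ is the point mass at $y$.

The word on $B$ is distributed as a prefix of a uniform word on $[n]$. By Hoeffding's inequality, overwhelmingly all its factors $F$ satisfy
$$X_l(F)\ge\varepsilon|F|/2-L\qquad\text{for all }l\in\Lambda. \tag{9}$$

Call $(\Pi,y)$ *good* if $B$ is regular and the following hold.

**(G1)** Every union of consecutive segments satisfies (9). Each segment has $\big||B_b|-\tau_bN\big|\le\tau_bN/4+L$. It contains at most $4n^{-1/4}|B_b|+L$ markers, and at most $K$ markers if it is short.

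**(G2)** If $l\in J\cap B_b$, then $y_l\in\Omega_l^B$ and $y_l\in X_l(S_{b-1})+\Omega_l^{B_b}$.

**(G3)** For each integer $q\ge K$, fewer than $q$ elements $l\in J$ satisfy
$$\min_{1\le b\le b_*}|y_l-X_l(S_b)|\le3Lq.$$

**(G4)** $\displaystyle\prod_b\prod_{l\in J\cap B_b}\frac{\tau_bM_l^B}{M_l^{B_b}}\le C^K$.

**(G5)** There are sets $A_1,A_2\subset B\setminus(J\cup\{i,j\})$ and orthogonal vectors $v_1,v_2\in\{\pm1\}^2$ such that $(\sigma_{ix},\sigma_{jx})=v_a$ for $x\in A_a$, and
$$(1+|A_1|)(1+|A_2|)\ge cN\psi_{ij}^{-2}.$$

**Lemma 8.** The pair $(\Pi,y)$ is good with probability at least $1-n^{-30(s+1)}$.

*Proof.* **(G1).** The probability that some factor of length at most $n^{1/5}$ contains $K$ markers is at most $n(2n^{-1/20})^K\le n^{1-K/25}$. The other conditions are overwhelming.

**(G2).** By (9), the true values $D_l$ satisfy these conditions overwhelmingly. For each $l$, the unerased value $y_l$ has the same joint law with $\Pi$ as $D_l$.

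**(G3).** Condition on the segment sizes, and work on the event (9). A marker in $S$ that satisfies the inequality in (G3) lies within $CLq$ places of a cut.

Now take a marker $l\in R$ that lies more than $CLq$ places after the last cut. Then $l\ne z$ and $X_l(R)\ge\varepsilon|R|/4$. By Lemma 4, its independently drawn value satisfies the inequality with probability at most $CpLq/|R|$.

Give weight $1$ to the places within $CLq$ of a cut, weight $CpLq/|R|$ to the other places of $R$, and weight $0$ to the rest. The total weight is at most $CpLq$. Thus $q$ specified markers all satisfy the inequality with probability at most $(CpLq)^q/(n)_q$. A union bound over the markers gives
$$\binom{|\Lambda|}q\frac{(CpLq)^q}{(n)_q}\le\Big(\frac{CpL|\Lambda|}n\Big)^q\le n^{-q/5}.$$
Sum this over $q\ge K$.

**(G4).** By (G1), $\tau_bM_l^B\le C(|B_b|+L)\le CM_l^{B_b}$. So short segments contribute at most $C^K$. We show that long segments overwhelmingly contribute $e^{o(1)}$.

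We may assume $N>n^{1/5}$. Condition on a regular $B$ and on $J$, so that $|J|/N\le n^{-1/5+o(1)}$. Put
$$m_l=X_l(B),\qquad\zeta_{xb}=\mathbf 1\{x\in B_b\}-\tau_b,\qquad Y_{lb}=\sum_{x\in B}\sigma_{lx}\zeta_{xb}.$$
For a long segment, overwhelmingly $|Y_{lb}|\le\sqrt{L\tau_bN}$. Then
$$\log\frac{M_l^{B_b}}{\tau_bM_l^B}=\frac{Y_{lb}}{\tau_bm_l}+O\Big(\frac L{\tau_bN}\Big).$$
By (G1), the errors sum to at most $n^{-1/10+o(1)}$ per segment. The main terms sum to
$$
\sum_{l\in J\cap B_b}\frac{Y_{lb}}{\tau_bm_l}=\frac1{\tau_b}\sum_{l\in J}\frac{\zeta_{lb}Y_{lb}}{m_l}+\sum_{l\in J}\frac{Y_{lb}}{m_l}. \tag{10}
$$

For fixed $b$, reveal the independent variables $\zeta_{xb}$ with the letters of $J$ last. Since $\sigma_{ll}=0$, the first sum on the right of (10) is a martingale $\sum_{l\in J}c_l\zeta_{lb}$. Each $c_l$ is a linear form in earlier variables, with coefficients $O(1/N)$. Overwhelmingly, all $|c_l|\le C\sqrt{L\tau_b/N}$. Stop the martingale if this fails. Freedman's inequality then bounds the first term on the right of (10), overwhelmingly, by
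$$CL\sqrt{|J|/N}+CL^{3/2}/\sqrt{\tau_bN}\le n^{-1/20+o(1)}.$$
There are $O(n^{1/200})$ segments, so these terms and the errors total $o(1)$.

Finally, $\sum_bY_{lb}=0$, and $|Y_{lb}|\le Cn^{1/10}$ for short segments. So the last term of (10), summed over the long segments, is $O(n^{1/10}|J|/N)=o(1)$.

**(G5).** Partition $[n]\setminus\{i,j\}$ into four classes by the value of $(\sigma_{ix},\sigma_{jx})$. The largest class has at least $(n-2)/4$ elements. By (1), the two rows agree at $\rho(i,j)-5$ or more letters, and also disagree at $\rho(i,j)-5$ or more letters. So some class whose vector is orthogonal to that of the largest class has at least $(\rho(i,j)-5)/2$ elements.

Intersect these two classes with $B\setminus J$. Each letter belongs to this set with probability at least $\lambda/4$. Chernoff bounds, first for $B$ and then for the erasures, give (G5) overwhelmingly. ∎

### 4.4. Rigidity of good partitions

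From now on fix a regular $B$ containing $i,j$. Write $\mathbb E'$ for expectation over $\Pi$ conditioned on $i,j\in R$. The other letters still choose their segments independently.

Let $U'$ be $U^B_{\theta'}$ without coordinates $i,j$. Let $U_\Pi$ be $\bigotimes_bU^{B_b}_{\theta'}$ without these coordinates, with each coordinate $l\in B_b$ shifted by $X_l(S_{b-1})$. Put
$$\mathbf X=(X_i(S),X_j(S)),\qquad h(\tau)=\max\{\min(\tau,1-\tau),\,1/N\}.$$

**Lemma 9.** For every $a\in\mathbb Z^2$ and every $y$,
$$
\mathbb E'\big[\mathbf 1\{\mathbf X=a,\ (\Pi,y)\text{ good}\}\,U_\Pi(y)\big]\le\frac{C^K\psi_{ij}}{h(\tau)\sqrt N}\,U'(y).
$$

*Proof.* Fixing $y$ fixes $J$. Suppose $(\Pi,y)$ and $(\tilde\Pi,y)$ are both good. For a given cut, put
$$q=|(S_b\triangle\tilde S_b)\cap J|,\qquad r=|(S_b\triangle\tilde S_b)\setminus J|.$$
By (G1) and (G2), an element $l\in J$ satisfies $y_l\le X_l(S_b)+2L$ if $l\in S_b$, and $y_l\ge X_l(S_b)-2L$ otherwise. The same holds for $\tilde S_b$. Since $|X_l(S_b)-X_l(\tilde S_b)|\le q+r$, each of the $q$ elements satisfies
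$$|y_l-X_l(S_b)|\le q+r+2L. \tag{11}$$
By (G3), it follows that
$$r\le q\quad\Longrightarrow\quad q<K. \tag{12}$$

*Counting assignments of $J$.* Fix the segments of all letters outside $J$, and fix one good completion $\Pi$. By (11) and (12) with $r=0$, another good completion can move $l$ across the cut $S_b$ only if $|y_l-X_l(S_b)|\le3LK$. By (G3), fewer than $K$ elements have this property. Each has it for only one cut, because the segments between cuts are long and satisfy (G1). So there are at most $2^K$ good completions.

By (G4), the probability of a good assignment of $J$, multiplied by $U_\Pi(y)$, is at most $C^KU'(y)$. The expectation in the lemma is therefore at most
$$C^KU'(y)\,\mathbb P'(S\setminus J\in\mathcal A).$$
Here $\mathcal A$ is the family of sets $S\setminus J$ arising from good partitions with $\mathbf X=a$.

*Anti-concentration.* Choose $A_1,A_2$ as in (G5), which depends only on $B$ and $J$. Condition on the part of $S\setminus J$ outside them. Generate $S\cap A_1$ and $S\cap A_2$ as initial segments of independent uniform orderings, with independent binomial lengths. Fix the two orderings.

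Suppose two pairs of lengths, differing by $(r_1,r_2)$, both give members of $\mathcal A$. Their contributions to $\mathbf X$ differ by $r_1v_1+r_2v_2$, whose maximum norm is $r=|r_1|+|r_2|$. The letters of $J$ must cancel this difference, so $q\ge r$ at the last cut. By (12), $r<K$. Hence at most $4K^2$ pairs of lengths give members of $\mathcal A$.

For $m\le N$, the largest atom of $\mathrm{Bin}(m,\tau)$ is at most $C(h(\tau)(1+m))^{-1/2}$. With (G5), this gives
$$\mathbb P'(S\setminus J\in\mathcal A)\le\frac{CK^2\psi_{ij}}{h(\tau)\sqrt N}.\qquad∎$$

### 4.5. Truncating one pair term

Condition on $\Pi$, with $i,j\in R$, and on $z$. This determines $\delta_i$ and $\delta_j$. After the shifts by $X_l(S_{b-1})$, the law of $y$ is
$$\bigotimes_{b\le b_*}P^{B_b}_{\theta'}\otimes W^z,$$
where $W^z$ is a product measure on the remaining markers of $R$.

Define $\nu'_{ij}$ by making three changes in (8).

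- For each long $B_b$ with $b\le b_*$, replace $P^{B_b}_{\theta'}$ by $\mu^{B_b}_{s+1}$. Under (G1), its size lies in $[n^{1/10},N_{s+1}]$.
- For each short $B_b$ with $b\le b_*$, keep only the words on $B_b$ whose factors all satisfy (9).
- Keep only good pairs $(\Pi,y)$.

When $B$ is random, each segment is a uniform subset of $[n]$ given its size. The integrand of (8) has $\ell^1$ norm at most $4$. Hence H($s+1$) and Lemma 8 give
$$
\mathbb E_B\sum_{i<j}\|\nu'_{ij}-T_{\theta'}\nu_{ij}\|_1
\le Cn^3\big(pn^{-10(s+2)}+n^{-30(s+1)}\big)\le n^{-10(s+1)-1}. \tag{13}
$$

**Lemma 10.** We have $\|\nu'_{ij}\|^2_{U^B_{\theta'}}\le C^K\psi_{ij}/N$ if $N>n^{1/5}$. Otherwise the same bound holds with an extra factor $n^{o(1)}$.

*Proof.* **Step 1: a fixed partition.** Put
$$W=W^i+W^j+\frac1{|R|}\sum_{z\in R\setminus\{i,j\}}W^z.$$
This has mass at most $3$. Let $\mu_\Pi$ be the shifted product of $W$ and the truncated measures of $B_1,\dots,B_{b_*}$. We claim that
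$$
\sum_{y:\,(\Pi,y)\text{ good}}\frac{\mu_\Pi(y)^2}{U_\Pi(y)}\le CK\beta, \tag{14}
$$
where $\beta=1$ if no segment is short, and $\beta=n^{o(1)}$ otherwise.

The long segments with $b\le b_*$ together contribute a factor at most $2$, by (6).

Consider a short segment with $b\le b_*$, of size $f$. Prescribe the values of $k'\le K$ unerased markers, and fix the order of the other letters. Suppose one retained word has these values. By (9), in every other word with these values, each marker lies within $CL$ slots of its slot in the first word. So at most $(CLK)^{k'}$ of the $(f)_{k'}\ge(f/e)^{k'}$ insertions are possible. Since $M_l^{B_b}\le4Lf$, the truncated measure has density at most $(CL^2K)^K=n^{o(1)}$ with respect to $U^{B_b}_{\theta'}$.

It remains to treat $W$. By Lemma 4, each factor of $W^z$ has density at most $M_l^R/\max(1,X_l(R))$ on the support of the corresponding reference factor. The only possible exception is $l=z$, where the unerased factor may be the point mass at $X_z(S)$. By (G3), fewer than $K$ markers $z$ have $y_z=X_z(S)$. So at good $y$ the density of $W$ is at most
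$$
\Big(3+K\max_l\frac{M_l^R}{|R|}\Big)\prod_{l\in R\cap\Lambda}\frac{M_l^R}{\max(1,X_l(R))}.
$$
By (G1), this is at most $CK$ if $R$ is long, and $n^{o(1)}$ if $R$ is short. This proves (14).

**Step 2: averaging over partitions and times.** Define
$$\Gamma_\tau(a,y)=\mathbb E'\big[\mathbf 1\{\mathbf X=a,\ (\Pi,y)\text{ good}\}\,\mu_\Pi(y)\big].$$
Split $(0,1)$ dyadically towards both ends, stopping with two end intervals of length comparable to $1/N$. On each resulting block $\mathcal T$, the functions $h(\tau)$ and $\max(1,(1-\tau)N)$ are comparable to constants $h$ and $\bar r$. Also $|\mathcal T|\le Ch$. We take the largest value of $\beta$ on each block.

Put $w_\tau(a)=1+(a_1-\tau X_i(B))^2/(hN)$. The variance of $X_i(S)$ is $O(hN)$, and $X_i(B)\ge cN$. Therefore, for $\tau\in\mathcal T$ and every $a$,
$$\mathbb E'w_\tau(\mathbf X)\le C,\qquad\int_{\mathcal T}\frac{d\tau}{w_\tau(a)}\le C\sqrt{h/N}.$$
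Cauchy–Schwarz and Lemma 9 give
$$
\frac{\Gamma_\tau(a,y)^2}{U'(y)}\le\frac{C^K\psi_{ij}}{h\sqrt N}\ \mathbb E'\Big[\mathbf 1\{\mathbf X=a,\ (\Pi,y)\text{ good}\}\frac{\mu_\Pi(y)^2}{U_\Pi(y)}\Big].
$$
Multiply by $w_\tau(a)$, sum over $(a,y)$, and use (14). Cauchy–Schwarz in $\tau$ then yields
$$
\sum_{a,y}\frac{\big(\int_{\mathcal T}\Gamma_\tau(a,y)\,d\tau\big)^2}{U'(y)}
\le C\sqrt{\frac hN}\cdot h\cdot\frac{C^K\beta\psi_{ij}}{h\sqrt N}
\le\frac{C^K\beta\sqrt h\,\psi_{ij}}N. \tag{15}
$$

**Step 3: the coordinates $i$ and $j$.** For each block there is a deterministic kernel $\kappa$ such that, on good configurations and for $l\in\{i,j\}$,
$$
|\delta_l(x)|\le\frac{\kappa(x-X_l(S))}{\bar r}\cdot\begin{cases}1,&z\ne l,\\ |R|,&z=l.\end{cases}
$$
If $\bar r$ exceeds a large constant times $L$, then (G1) and (3) allow
$$\kappa(x)=C\big(e^{-c|x|}+\bar r^{-1}\mathbf 1\{|x|\le C\bar r\}\big),$$
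which has bounded mass. Otherwise $|R|\le CL$, and we take $\kappa=CL\,\mathbf 1\{|x|\le CL\}$. In this case $R$ is short, so powers of $L$ can be absorbed in $\beta$.

Average over $z$, and use $\mathbb P(i,j\in R\mid B)=(1-\tau)^2$ and $(N+1)(1-\tau)^2/\bar r^2\le C/N$. The contribution of $\mathcal T$ to $\nu'_{ij}$ is bounded pointwise in absolute value by
$$\frac CN\,(\kappa\otimes\kappa)*\int_{\mathcal T}\Gamma_\tau\,d\tau.$$

The measure $\nu'_{ij}$ must also be restricted to $\Omega_i^B\times\Omega_j^B$ in these two coordinates, and we include this restriction in its definition. Since $|\delta_{l,t}|\le Q_{l,t}+Q_{l,t+1}$, (9) shows that this costs only $O(e^{-cL})$ in (13), which therefore still holds.

On this set the two reference factors have product at least $c/N^2$. Young's convolution inequality and (15) bound the squared norm of the block's contribution by $C^K\beta\sqrt h\,\psi_{ij}/N$.

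Sum the norms over the blocks. If $N>n^{1/5}$, then $\beta>1$ only for $h\le Cn^{-1/10}$, so $\sum_{\mathcal T}\sqrt\beta\,h^{1/4}\le C$. Otherwise this sum is $n^{o(1)}$. ∎

### 4.6. Closing the induction

For irregular $B$, take $\mu_s^B=0$. Now let $B$ be regular.

Let $E_l$ resample coordinate $l$ from its factor in $U^B_{\theta'}$. It is an orthogonal projection for $\|\cdot\|_{U^B_{\theta'}}$ and a contraction in $\ell^1$. Put
$$\gamma_{ij}=(1-E_i)(1-E_j)\nu'_{ij}.$$
Then $\gamma_{ij}$ satisfies the hypothesis of Lemma 7 and the bound of Lemma 10. The operator $(1-E_i)(1-E_j)$ fixes $T_{\theta'}\nu_{ij}$, so
$$\|\gamma_{ij}-T_{\theta'}\nu_{ij}\|_1\le4\|\nu'_{ij}-T_{\theta'}\nu_{ij}\|_1.$$

Let $Q'$ be $\bigotimes_lQ_l^B$ conditioned on $\prod_l\Omega_l^B$. By Lemma 4, this conditioning costs $O(e^{-cL})$ in $\ell^1$, and
$$Q'\le(1+CL/N)^{|B\cap\Lambda|}\,U^B\le(1+n^{-1/11})\,U^B.$$
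Define
$$\tilde\mu=T_{\theta_s}Q'+T_{\theta_s/\theta'}\sum_{i<j}\gamma_{ij}.$$
This signed measure has mass one. Since $1-\theta_s/\theta'\ge2^{-s-3}$, Lemma 7 gives
$$
\|\tilde\mu\|^2_{U^B_{\theta_s}}=1+\|\tilde\mu-U^B_{\theta_s}\|^2_{U^B_{\theta_s}}
\le1+2n^{-1/11}+2\cdot4^{s+3}\sum_{i<j}\|\gamma_{ij}\|^2_{U^B_{\theta'}}.
$$
By Lemma 10 and (7), the last sum is at most $C^K\eta_s$ if $N>n^{1/5}$. Otherwise it is at most $n^{-1/11+o(1)}\le\eta_s$. Since $K=1000(s+1)$, the whole expression is at most $1+C_0^{s+1}\eta_s$ for a suitable $C_0$.

Put $\mu_s^B=\min(P^B_{\theta_s},\tilde\mu_+)$. Its norm is at most that of $\tilde\mu$, and its missing mass is at most $\|P^B_{\theta_s}-\tilde\mu\|_1$. By Lemma 5 and (13), the average missing mass is at most $n^{-10(s+1)}$. This proves H($s$), and hence Proposition 6. ∎

## 5. Proof of Theorem 1(b)

We use the standard system. The dependence is detected by high-frequency Fourier coefficients of pairs of degrees.

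**Lemma 11.** There is $c_1\in(0,1)$ such that the following holds. Let $i<j$ lie in $V$, with $\rho=\rho(i,j)\ge n^{1/10}$, and put $H_{ij}=\lfloor c_1n/\sqrt\rho\rfloor$. For every integer $\xi\in(H_{ij},2H_{ij}]$,
$$\chi_i\chi_j\,\mathbb E\cos\Big(2\pi\xi\Big(\frac{D_i}{M_i}-\frac{D_j}{M_j}\Big)\Big)\ge\frac cn .$$

*Proof.* Put $\alpha_l=2\pi\xi/M_l$, so that $cn^{-1/2}\le\alpha_l\le Cn^{-1/20}$. Apply Lemma 5 to the markers $\{i,j\}$, and take Fourier transforms at $(\alpha_i,-\alpha_j)$.

Each marginal is within $CL/n$ of the uniform law on $\Omega_l$. So the product of the marginals contributes $O(L^2/n^2)$. By (5), the times with $|R|<n^{3/4}$ contribute $o(1/n)$.

At the other times, condition on $i,j\in R$. Overwhelmingly, $m_l:=X_l(R)=(1+o(1))X_l([n])|R|/n$ for $l=i,j$. Also $\alpha_l|R|\to\infty$. We claim that, uniformly,
$$
\widehat{\delta_l^{R,z}}(\pm\alpha_l)=-\frac{\sigma_{lz}}{m_l}+o(1/|R|)\quad(z\ne l),\qquad
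\widehat{\delta_l^{R,l}}(\pm\alpha_l)=1+o(1). \tag{16}
$$

For $z\ne l$, split the difference in Lemma 4 into two parts. Moving the left endpoint from $0$ to $\sigma_{lz}$, with $g$ fixed, gives a measure of mass $-\sigma_{lz}g(0)$ bounded by $Ce^{-c|x|}/|R|$. Its transform is $-\sigma_{lz}g(0)+O(\alpha_l/|R|)$. Replacing $g$ by $g_z$ adds a function that is constant on an interval, has size $O(|R|^{-2})$, and has exponential tails. Its transform is $O(|R|^{-2}/\alpha_l)$. Similarly, $\widehat{Q_l^R}(\pm\alpha_l)=O(1/(\alpha_l|R|))$. This proves (16).

Every $z\ne i,j$ satisfies $z>i$ or $z<j$. Hence $(\sigma_{iz}-\sigma_{ij})(\sigma_{jz}-\sigma_{ji})=0$. Summing over $z\in R\setminus\{i,j\}$ gives
$$\sum_{z\in R\setminus\{i,j\}}\sigma_{iz}\sigma_{jz}-\sigma_{ji}m_i-\sigma_{ij}m_j=\chi_i\chi_j|R|.$$
By (16), the transform of $\delta_{i,t}\otimes\delta_{j,t}$, averaged over $z$, is therefore
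$$
\frac{\chi_i\chi_j}{m_im_j}\,e^{\mathrm i\phi_t}+o(|R|^{-2}),\qquad\phi_t=\alpha_iX_i(S)-\alpha_jX_j(S).
$$

Given $i,j\in R$, the phase $\phi_t$ is the sum of a sample without replacement from the numbers $b_z=\alpha_i\sigma_{iz}-\alpha_j\sigma_{jz}$, $z\ne i,j$. Their total is $O(\xi L/n)=o(1)$.

The rows $\sigma_{i\cdot}$ and $\sigma_{j\cdot}$ differ in at most $C\rho$ places. If $i,j$ lie on opposite sides of the middle, this uses $|i-j|\ge\varepsilon n$. Thus $|M_i-M_j|\le C\rho$, and
$$\sum_zb_z^2\le C\xi^2\rho/n^2\le Cc_1^2.$$
For small $c_1$, the conditional mean of $\phi_t^2$ is at most $1$. The conditional mean of $\cos\phi_t$ is then at least $1/2$.

Finally, $\mathbb P(i,j\in R)=(1+o(1))(|R|/n)^2$. So each of these $(1-o(1))n$ times contributes at least $c/n^2$. ∎

It suffices to show, for each small fixed $\eta>0$, that $\mathcal E(I)\ge\eta$ implies $\Delta(I)\ge c\sqrt\eta-o(1)$, with $c$ independent of $\eta$. Deleting a vertex does not increase $\Delta$, and it changes $\mathcal E$ by $O(n^{-1/2})$. We may therefore assume $\eta/2\le\mathcal E(I)\le\eta$.

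Let $\mu$ be given by Proposition 6 for $\Lambda=I$. Then
$$\|\mu-U_{1/2}\|^2_{U_{1/2}}\le C\eta+o(1).$$
For pairs in $I$ with $\rho(i,j)\ge n^{1/10}$, put
$$
f_{ij}(y)=\frac{\chi_i\chi_j}n\sum_{H_{ij}<\xi\le2H_{ij}}\cos\Big(2\pi\xi\Big(\frac{y_i}{M_i}-\frac{y_j}{M_j}\Big)\Big),
$$
with $f_{ij}=0$ if either coordinate is erased. Let $Z=\sum_{i<j}f_{ij}$. The omitted pairs contribute $O(|I|n^{1/20}/n)=o(1)$ to $\mathcal E(I)$. Lemma 11 and the bound $|Z|\le n^2$ give
$$\int Z\,d\mu\ge c\eta-o(1).$$

Under $U_{1/2}$, given either one of its coordinates, $f_{ij}$ has mean zero and second moment at most $v_{ij}:=1/(n\sqrt{\rho(i,j)})$. Also $|f_{ij}|\le n^{-1/20}$ and $\sum_{i<j}v_{ij}\le\eta$.

In the expansion of $\mathbb EZ^4$ under $U_{1/2}$, only multigraphs with no vertex of degree one contribute:

- Quadruple edges contribute $o(1)$ in total.
- Two double edges contribute at most the product of their two $v$'s.
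- A triangle $ijl$ with the edge $ij$ doubled contributes at most $v_{ij}\sqrt{v_{il}v_{jl}}$.
- A four-cycle $ijkl$ contributes at most $(v_{ij}v_{kl}+v_{jk}v_{li})/2$.

Hence $\int Z^4\,dU_{1/2}\le C\eta^2+o(1)$, while $\int Z\,dU_{1/2}=0$. Hölder's inequality gives
$$
c\eta-o(1)\le\int Z\,d(\mu-U_{1/2})
\le\|\mu-U_{1/2}\|_1^{1/2}\ \|\mu-U_{1/2}\|_{U_{1/2}}^{1/2}\ \Big(\int Z^4\,dU_{1/2}\Big)^{1/4}.
$$
Thus $\|\mu-U_{1/2}\|_1\ge c\sqrt\eta-o(1)$. The measure $\mu$ is within $n^{-10}$ of $P_{1/2}$, and erasure does not increase total variation. Enlarging the intervals changes the uniform product law by $O(|I|L/n)=o(1)$. Therefore $\Delta(I)\ge c\sqrt\eta-o(1)$. ∎
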